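\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm}

\renewcommand{\thesection}{\Roman{section}}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem*{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\A}{\mathbb A}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\Gt}{\widetilde G}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\one}{\mathbf 1}
\newcommand{\cusp}{\mathrm{cusp}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\vol}{vol}
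\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[Cuspidal representations stable under an automorphism]
{Cuspidal representations stable under an automorphism: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barbasch and Speh showed that a reductive group $G$ over $\Q$ has
cohomological cuspidal representations stable under an automorphism $\tau$
of finite order, provided the fixed algebra of $\tau$ has equal rank and
$\tau$ has nonzero trace on the coefficients. We prove this without
Arthur's trace formula, and without the condition on the trace. The trace
identity we need comes from iterating the Laplacian of a Bruhat--Tits
building. The iterates converge exponentially, while the cusps cost only a
polynomial factor.
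\end{abstract}

\maketitle

\section*{\bf Outline}
\begin{description}
\item[I] Introduction
\item[II] Assumptions and notation
\item[III] Elliptic twisted conjugacy classes
\item[IV] A Lefschetz function in the real case
\item[V] Lefschetz functions in the $p$-adic case
\item[VI] A twisted trace formula
\item[VII] The main theorem
\end{description}

\section{\bf Introduction}

The Riemann--Roch theorem produces holomorphic cusp forms of any weight
$k\ge2$ once the level is large. For a reductive group with discrete series
an Euler characteristic serves the same purpose. For a group such as
$GL(n)$, $n\ge 3$, the Euler characteristic vanishes, and one replaces it by
the Lefschetz number of an automorphism, as Rohlfs and Speh did in \cite{RS}.
When the arithmetic quotient is not compact, the hard part is to show that
this number comes from cusp forms and not from Eisenstein series.

\subsection{}\label{I.1}
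Let $G$ be a connected reductive group over $\Q$, let $\tau$ be a
$\Q$-automorphism of finite order, and put $\Gt=G\rtimes\langle\tau\rangle$.
Let $K\subset G(\R)$ be a $\tau$-stable maximal compact subgroup, and let $A$
be the identity component of the real points of the maximal $\Q$-split
central torus. Write $\fg,\fk,\fa$ for the Lie algebras of $G(\R),K,A$. We
assume throughout that
\begin{equation}\label{R}\tag{R}
\rk\fg^\tau=\rk\fk^\tau+\dim\fa^\tau .
\end{equation}
The inequality $\ge$ is automatic, so \eqref{R} holds whenever $\fg^\tau$ has
equal rank, that is, $\rk\fg^\tau=\rk\fk^\tau$.

\begin{theorem}[Theorem \ref{VII.1}]
Let $F$ be a finite dimensional algebraic representation of $\Gt(\CC)$ which
is irreducible under $G(\CC)$. There is a $\tau$-stable cuspidal automorphic
representation $\pi$ of $G(\A)$ with the infinitesimal character of $F$ such
that
\[
H^*(\fg,K;\pi_\infty\otimes F^*)\neq0 .
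\]
\end{theorem}

This contains the main theorem of Barbasch and Speh \cite{BS}. They take $F$
irreducible under $\Gt$ with $\tr F(\tau)\ne0$. Such an $F$ is irreducible
under $G$, since otherwise $\tau$ would permute its summands cyclically. We
do not need their assumptions that $G_{der}$ is simply connected and that
$G(\R)$ has no compact factors.

Two conventions are taken from the body of \cite{BS} rather than from its
introduction. First, $F$ is a representation of $\Gt(\CC)$, as in its
section on the trace formula. For arbitrary continuous representations of
$\Gt(\R)$ the statement is false (see \ref{VII.3}). Second, the coefficients
are $F^*$, as in its definition of Lefschetz numbers and as Wigner's lemma
requires. For coefficients in $F$, apply the theorem to $F^*$.

\subsection{}\label{I.2}
The proof in \cite{BS} follows Borel, Labesse and Schwermer \cite{BLS}, who
treated absolutely almost simple groups. Both papers rest on Arthur's
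invariant twisted trace formula \cite{Ar}. So do the constructions for $GL(n)$
of Chenevier and Clozel \cite{CC} and, through \cite{BLS}, of Darshan and
Raghuram \cite{DR}. We prove the one identity we need directly.

\begin{theorem}[Theorem \ref{VI.3}]
Let $f$ be a factorizable test function on $G(\A)\tau/A$. Suppose that $f$ is
the Lefschetz function of \ref{V.1} at a split prime $p$. Suppose that at
another prime $\ell$ it has elliptic support, and acts with image orthogonal
to the invariants of each isotropic simple factor of $G$. Then
\[
\tr\big(R(f)\mid L^2_\cusp\big)=\int_{AG(\Q)\backslash G(\A)}\
\sum_{\gamma\in G(\Q)\tau}f(x^{-1}\gamma x)\,dx .
\]
\end{theorem}

Here is the idea. Insert $(1-\varepsilon\Delta)^n$ at $p$, where $\Delta$ is
the Laplacian of the building. This changes $f$ by commutators, so it changes
neither side. The integrand now reaches a distance $O(n)$ into the cusps, and
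on that region a fixed smoothing operator has trace norm polynomial in $n$.
By a spectral gap, $(1-\varepsilon\Delta)^n$ converges exponentially to the
projection on harmonic vectors, and these are cuspidal. Letting $n\to\infty$
gives the identity.

We evaluate the right side near a single regular element, whereas \cite{BS}
works near $\tau$. The local terms are then indices of compact convex fixed
point sets, and these equal $1$. As a result no twisted character formulas,
singular orbital integrals or Tamagawa numbers are needed. The main results
quoted are listed in \ref{II.3}, and the origins of the ideas in \ref{VII.4}.

\subsection{}
Section \ref{III} chooses the regular element and the two primes. Sections
\ref{IV} and \ref{V} construct the test functions at $\infty$ and at $p$.
The trace identity is proved in section \ref{VI} and applied in section
\ref{VII}.

\section{\bf Assumptions and notation}\label{II}

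\subsection{}\label{II.1}
Let $d$ be the order of $\tau$ and put $G^*=G\tau\subset\Gt$. Let $G_{sc}$ be
the simply connected cover of $G_{der}$; the map $G_{sc}\to G$ is left out of
the notation. Let $H=H_1\times\dots\times H_m$ be the product of the
$\Q$-isotropic $\Q$-simple factors of $G_{sc}$. We allow $m=0$.

Put $G_\infty=G(\R)/A$ and $X=G_\infty/K$, with base point $o$ and a
$\Gt(\R)$-invariant metric. The space $X$ is the product of the symmetric
space of $G_{sc}(\R)$ and a Euclidean space on which $G(\R)$ acts by
translations. Splitting $\fg$ into its derived algebra and its center, we see
that \eqref{R} says:
\begin{itemize}
\item[(R1)] $G_{sc}^\tau$ has an $\R$-anisotropic maximal torus;
\item[(R2)] $\tau$ fixes no nonzero vector of the Euclidean factor.
\end{itemize}

\subsection{}\label{II.2}
We have $G(\A)=A\times{}^0G(\A)$, where ${}^0G(\A)\supset G(\Q)$ is the common
kernel of the absolute values of the rational characters. Put
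\[
\cG=\Gt(\A)/A,\qquad Y=\Gt(\Q)\backslash\cG=AG(\Q)\backslash G(\A),
\]
where $\Gt(\A)$ means $G(\A)\rtimes\langle\tau\rangle$. Let $R$ be the right
regular representation of $\cG$ on $L^2(Y)$, and $R_\cusp$ its restriction to
$L^2_\cusp$. Let $V\subset L^2(Y)$ be the orthogonal complement of the sum of
the spaces of $H_i(\A)$-invariants, $1\le i\le m$.

A \emph{test function} is a smooth compactly supported function $f$ on $\cG$.
The operator $R(f)$ has kernel
$k_f(x,y)=\sum_{\gamma\in\Gt(\Q)}f(x^{-1}\gamma y)$. For a function $f$ on the
local or adelic points of $G^*$ we put $f^\flat(g)=f(g\tau)$. Thus
$R(f)=R(f^\flat)R(\tau)$ in the adelic case. The symbol $\str$ denotes the
alternating sum of the traces on a graded space.

\subsection{}\label{II.3}
Besides standard facts cited where they are used, we rely on four classical
results.

\smallskip\noindent
{\bf (A) Reduction theory} \cite[Ch.~5]{PR}. Let $A_0$ be a maximal
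$\Q$-split torus of $G_{der}$, let $P_0\supset A_0$ be a minimal
$\Q$-parabolic subgroup of $G$, and let $A^+\subset A_0(\R)^0$ be the closed
positive chamber. There is a compact set $\Omega_0$ with
$G(\A)=AG(\Q)A^+\Omega_0$, and $Y$ has finite volume.

\smallskip\noindent
{\bf (B) The theorem of Gelfand and Piatetski-Shapiro} \cite[Ch.~9]{GH}. For
every test function $f$ the operator $R_\cusp(f)$ is of trace class. Hence
$L^2_\cusp$ decomposes discretely, with finite multiplicities.

\smallskip\noindent
{\bf (C) Casselman's vanishing theorem} \cite{Ca}, \cite[XI.3]{BW}. Let $\pi$
be an irreducible unitary representation of a split simply connected
semisimple $p$-adic group of rank $r$. If no simple factor acts trivially,
the smooth cohomology of $\pi$ vanishes in degrees less than $r$.

\smallskip\noindent
{\bf (D) A spectral gap.} Suppose that $H_i$ splits over $\Q_p$, and let $L$
be a simple factor of $H_i(\Q_p)$. Then $L$ has no almost invariant vectors
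among the functions $\varphi\in L^2(H_i(\Q)\backslash H_i(\A))$ of mean zero.
Equivalently, there are a compact $Q\subset L$ and $c>0$ such that all these
functions satisfy
\begin{equation}\label{gap}
\|\varphi\|^2\le c\int_Q\|g\varphi-\varphi\|^2\,dg .
\end{equation}
If $\rk L\ge2$, this is property (T) \cite{Ka} together with strong
approximation. If $\rk L=1$, then $H_i=\Res_{k/\Q}SL(2)$, and it follows from
any nontrivial bound towards the Ramanujan conjecture for $GL(2)$, such as
that of \cite{GJ}; see \cite{Cl}.

\section{\bf Elliptic twisted conjugacy classes}\label{III}

\subsection{}\label{III.1}
Let $k$ be $\Q$ or one of its completions.

\begin{definition}
An element $\gamma\in G^*(k)$ is \emph{regular} if the centralizer of
$\gamma^d$ in $G$ is a maximal torus. It is \emph{elliptic over $k$} if it
normalizes no proper parabolic $k$-subgroup of $G$.
\end{definition}

Regularity is a Zariski open condition \cite[\S2]{St}. Over a local field
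ellipticity is an open condition, because flag varieties are compact. Let
$\inv$ be the map from $G^*$ to an affine space whose coordinates are a
finite set of generators of the algebra $\Q[G^*]^G$ of conjugation
invariants.

\begin{lemma}
Let $\gamma\in G^*(k)$ be regular and elliptic over $k$.
\begin{enumerate}
\item Every $\gamma'\in G^*(k)$ with $\inv\gamma'=\inv\gamma$ is elliptic
over $k$.
\item If $k=\Q$, then $\inv$ is not constant on $H_i\gamma$ for any $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $S$ be the centralizer of $\gamma^d$. All invariant polynomials on
$G$ agree at $\gamma'^d$ and at the regular semisimple element $\gamma^d$. So
$\gamma'^d=g\gamma^dg^{-1}$ for some $g\in G(\bar k)$. The element
$\gamma^{-1}g^{-1}\gamma'g$, and the elements $g^{-1}s(g)$ for $s$ in the
Galois group, commute with $\gamma^d$ and therefore lie in $S$. Suppose
$\gamma'$ normalizes a $k$-parabolic $P'$. Then $P=g^{-1}P'g$ contains
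$\gamma^d$, hence $S$. It follows that $P$ is Galois stable and normalized by
$\gamma$. Thus $P=G$.

(2) Let $j$ be the length of the $\tau$-orbit of $H_i$, and let $P$ be a
minimal $\Q$-parabolic of $H_i$. Choose $h\in H_i(\Q)$ so that $h\gamma^j$
normalizes $P$. Then $h\gamma$ permutes the groups $\gamma^tP\gamma^{-t}$,
$0\le t<j$, cyclically. So $h\gamma$ is not elliptic, and
$\inv(h\gamma)\ne\inv\gamma$ by (1).
\end{proof}

\subsection{}\label{III.2}
For a prime $p$, let $\cB$ be the Bruhat--Tits building of $H(\Q_p)$. The
group $\Gt(\Q_p)$ acts on it by isometries.

\begin{lemma}
An elliptic element of $G^*(\Q_p)$ has a nonempty compact convex set of fixed
points in $\cB$. An elliptic element of $G^*(\R)$ has exactly one fixed point
in $X$.
\end{lemma}

\begin{proof}
The building and the symmetric space of $G_{sc}(\R)$ are proper CAT(0) spaces
in which the stabilizers of points at infinity are proper parabolic
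subgroups. So an elliptic $\gamma$ fixes no point at infinity. The sublevel
sets of $x\mapsto\operatorname{dist}(x,\gamma x)$ are closed, convex and
$\gamma$-stable. They contain no ray, since $\gamma$ would fix its endpoint,
so they are compact. The circumcenter of a nonempty one is fixed by $\gamma$.
In the symmetric space, two fixed points would give a fixed line, so there is
only one. On the Euclidean factor of $X$, the element $\gamma$ is an affine
map with linear part $\tau$, and it has a unique fixed point by (R2).
\end{proof}

\subsection{}\label{III.3}
Let $F$ be as in the main theorem.

\begin{proposition}
There are primes $p\ne\ell$ at which $G$ splits, and a regular element
$\gamma_0\in G^*(\Q)$ which is elliptic over $\R$, $\Q_p$ and $\Q_\ell$ and
satisfies $\tr F^*(\gamma_0)\neq0$.
\end{proposition}

\begin{proof}
Let $k$ be a completion of $\Q$. Suppose $\theta\in G_{sc}(k)\tau$ is such
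that $\theta^d$ is central and $G_{sc}^\theta$ has a $k$-anisotropic maximal
torus $T$. The centralizer $S$ of $T$ in $G$ is a maximal torus
\cite[Theorem 1.1.A]{KS}. So no root of $S$ is trivial on $T$, and no
nontrivial element of the Weyl group fixes $T$ pointwise. Hence, for generic
$t\in T(k)$, the centralizer of $(t\theta)^d=t^d\theta^d$ is $S$. If $t\theta$
normalizes a $k$-parabolic $P$, then $P\supset S$ and $\theta$ normalizes
$P$. The sum of the coroots of the unipotent radical of $P$ is then a
$k$-rational cocharacter of $T$. It must vanish, so $P=G$. Thus $t\theta$ is
regular and elliptic.

For $k=\R$ we can take $\theta=\tau$, by (R1). Next choose a number field
$k_0$ over which $G$ splits and some $\theta\in G_{sc}(k_0)\tau$ preserves a
pinning. Then $\theta^d$ is central. The reductive group $G_{sc}^\theta$
contains the image of a principal $SL(2)$, so it is semisimple. It therefore
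has an anisotropic maximal torus over every $\Q_q$ containing $k_0$
\cite[Theorem 6.21]{PR}. Let $p$ and $\ell$ be two such primes $q$.

The $g\in G_{sc}(\R\times\Q_p\times\Q_\ell)$ for which $g\tau$ is elliptic at
all three places now form a nonempty open set. By weak approximation
\cite[\S7.3]{PR}, its rational points are Zariski dense in $G_{sc}$. The
conditions that $g\tau$ be regular and that $\tr F^*(g\tau)\ne0$ define
Zariski open sets. We have seen that the first is nonempty. The second is
nonempty by Burnside's theorem, because $F$ is irreducible under $G_{sc}$.
\end{proof}

We fix $p$, $\ell$ and $\gamma_0$ from now on.

\section{\bf A Lefschetz function in the real case}\label{IV}

\subsection{}\label{IV.1}
Let $E$ be a finite dimensional representation of $\Gt(\R)/A$. Normalize the
Haar measure of $G_\infty$ so that it projects to the Riemannian volume of
$X$.

\begin{proposition}
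There is $f_E\in C_c^\infty(G_\infty\tau)$ with the following properties.
\begin{enumerate}
\item Let $\pi$ be a unitary representation of $\Gt(\R)/A$ which is
irreducible under $G_\infty$. If $\tr\pi(f_E)\ne0$, then
$H^*(\fg/\fa,K;\pi\otimes E)\neq0$.
\item If $\gamma\in G^*(\R)$ is elliptic, the function
$x\mapsto f_E(x^{-1}\gamma x)$ on $G_\infty$ has compact support and integral
$\tr E(\gamma)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Orient $X$. We use the Thom form of Mathai and Quillen in its compactly
supported version \cite{MQ}, \cite[\S1.6]{BGV}. It is a closed form of degree
$\dim X$ on $TX$, supported in the unit ball bundle, with integral $1$ on
each fiber. It is built from the metric alone, so an isometry multiplies it
by its orientation sign. Transport it to a form $\Phi$ on $X\times X$ by the
diffeomorphism $(x,v)\mapsto(x,\exp_xv)$. Fiber integration defines an
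operator on differential forms,
\begin{equation}\label{smooth}
(\cS\omega)(x)=\int_{y\in X}\omega(y)\wedge\Phi(x,y).
\end{equation}
It preserves degrees and commutes with exterior differentiation and with
isometries. Its kernel $\cS(x,y):\bigwedge T_y^*X\to\bigwedge T_x^*X$ is
smooth and vanishes when $\operatorname{dist}(x,y)>1$. Put $\fp=T_oX$, and for
$g\in G_\infty\tau$ set
\[
s(g)=\cS(o,go)\,g_*\in\End(\textstyle\bigwedge\fp^*),\qquad
f_E(g)=\str s(g)\cdot\tr E(g).
\]

(1) Let $\Pi=\pi\otimes E$. The relative Lie algebra complex of $\Pi$ is the
complex of $G_\infty$-invariant $\Pi$-valued forms on $X$. Evaluation at $o$
identifies it with the finite dimensional space
$(\bigwedge\fp^*\otimes\Pi)^K$. Every $g\in G_\infty\tau$ acts on it as $\tau$
does, so $(\tau\omega)(go)=(g_*\otimes\Pi(g))\omega(o)$. Hence the chain map
$\cS\tau$ is the restriction of the operator
\[
\int_{G_\infty\tau}s(g)\otimes\Pi(g)\,dg
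\]
on $\bigwedge\fp^*\otimes\Pi$. This operator is of trace class, with
supertrace $\tr\pi(f_E)$. Its image lies in the $K$-invariants, because
$s(kg)=k_*s(g)$. So $\tr\pi(f_E)$ is the supertrace of $\cS\tau$ on the
complex, which equals its supertrace on cohomology.

(2) The number $\str s(x^{-1}\gamma x)$ is the supertrace at $(xo,xo)$ of the
kernel of $\cS\gamma_*=\gamma_*\cS$. This operator is given by \eqref{smooth}
with the form $\Phi(\gamma^{-1}x,y)$. A term $\xi(x)\wedge\zeta(y)$ with
$\deg\xi=i$ acts on $i$-forms by
$\omega\mapsto(-1)^i\xi\int\omega\wedge\zeta$. It therefore contributes
$\xi\wedge\zeta$ to the supertrace of the kernel on the diagonal. So it
suffices to show that $\Phi(\gamma^{-1}y,y)$ has compact support and integral
$1$ over $X$.

Use normal coordinates at the unique fixed point of $\gamma$ (Lemma
\ref{III.2}). In them $\gamma$ is an orthogonal map without eigenvalue $1$.
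The exponential map does not decrease distances, so for some $c>0$
\[
\operatorname{dist}(t\gamma^{-1}y,y)\ge|t\gamma^{-1}y-y|\ge c|y|
\qquad(0\le t\le1).
\]
The pullback of $\Phi$ by $(t,y)\mapsto(t\gamma^{-1}y,y)$ thus has compact
support. By Stokes' theorem,
$\int_X\Phi(\gamma^{-1}y,y)=\int_X\Phi(0,y)=1$.
\end{proof}

\section{\bf Lefschetz functions in the $p$-adic case}\label{V}

\subsection{}\label{V.1}
Put $H_p=H(\Q_p)$, and let $\cH$ be its Hecke algebra of locally constant
measures of compact support. Write $e_U$ for the Haar probability measure of
a compact group $U$. Fix a closed chamber $C$ of $\cB$, of dimension $r$.
Since $H$ is simply connected, every facet of $\cB$ is $H_p$-conjugate to
exactly one face $\sigma$ of $C$, and the stabilizer $P_\sigma\subset H_p$
fixes $\sigma$ pointwise. Put $e_\sigma=e_{P_\sigma}$.

Let $(W,\delta)$ be the cellular cochain complex of $C$. The faces, once
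oriented, form an orthonormal basis; let $\mathrm{pr}_\sigma$ be the
coordinate projections. In $\cH\otimes\End W$ define
\[
e=\sum_\sigma e_\sigma\otimes\mathrm{pr}_\sigma,\quad D=\delta e,\quad
\Delta=DD^*+D^*D,\quad M=e-\varepsilon\Delta,
\]
where $\varepsilon=(1+2\|\delta\|^2)^{-1}$. If $\sigma$ is a face of
$\sigma'$, then $e_{\sigma'}e_\sigma=e_\sigma$. Hence $eD=D=De$ and $D^2=0$,
and $D$ commutes with $M$. For a unitary representation $\pi$ of $H_p$, the
space $e(\pi\otimes W)=\bigoplus_\sigma\pi^{P_\sigma}$ with differential $D$
is the complex of invariant $\pi$-valued cochains on $\cB$. It computes the
smooth cohomology of $\pi$ \cite[X.2]{BW}.

Choose $\beta\in H_p\gamma_0$ with $\beta C=C$, and let $\beta_W$ be the
induced automorphism of $W$. Let $U$ be a compact open subgroup of the
centralizer of $H$ in $G(\Q_p)$. It acts trivially on $\cB$. The set
$\cN=H_pU\beta$ is open in $G^*(\Q_p)$, contains $\gamma_0$, and is stable
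under $H_p$ on both sides. The matrix of measures $b=e_U\beta\otimes\beta_W$
commutes with $e$, $D$ and $D^*$. Define
\[
\phi_n=\str(M^nb)\qquad(n\ge0),
\]
where $M^0=e$ and the supertrace is taken over $W$.

The entries of $M^nb$ are left invariant under the open group $P_CU$, so we
may regard them as functions in $C_c^\infty(G^*(\Q_p))$. We use the Haar
measure for which $e_\sigma e_U=\vol(P_\sigma)^{-1}\one_{P_\sigma U}$ for all
$\sigma$, the volume being taken in $H_p$. The support of $\phi_n$ lies in the
$(n+1)$-st power of a fixed compact set.

\begin{proposition}\
\begin{enumerate}
\item The difference $\phi_n-\phi_{n+1}$ is a finite sum of commutators
$\mu*\psi-\psi*\mu$, with $\mu\in\cH$ and $\psi\in C_c^\infty(G^*(\Q_p))$.
\item The function $\phi_0$ is supported in $\cN$. If $\gamma\in\cN$ is
elliptic, then $x\mapsto\phi_0(x^{-1}\gamma x)$ has compact support in $H_p$
and integral $1$.
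\end{enumerate}
\end{proposition}

\begin{proof}
(1) Put $Z=\varepsilon D^*M^nb$. Then $\phi_n-\phi_{n+1}=\str(DZ+ZD)$. Since
$D$ and $Z$ have odd degree, this equals
$\sum_{\sigma,\sigma'}(-1)^{\dim\sigma}
(D_{\sigma\sigma'}Z_{\sigma'\sigma}-Z_{\sigma'\sigma}D_{\sigma\sigma'})$.

(2) For a facet $\sigma$, let $\epsilon_\sigma(g)$ be the orientation sign of
$g$ on $\sigma$ if $g\sigma=\sigma$, and $0$ otherwise. An element of $\cN$
stabilizes $\sigma\subset C$ exactly when $\beta\sigma=\sigma$ and it lies in
$P_\sigma U\beta$. Hence
\[
\phi_0=\one_{\cN}\sum_{\sigma\subset C}
(-1)^{\dim\sigma}\vol(P_\sigma)^{-1}\epsilon_\sigma .
\]
By Lemma \ref{III.2}, $\gamma$ stabilizes only finitely many facets. So the
support is compact, and the integral is
$\sum_{\sigma\subset\cB}(-1)^{\dim\sigma}\epsilon_\sigma(\gamma)$. For a
stable facet, $(-1)^{\dim\sigma}\epsilon_\sigma(\gamma)
=(-1)^{\dim\sigma^\gamma}$. The sum is thus the Euler characteristic of
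$\cB^\gamma$, which is compact and contractible.
\end{proof}

\subsection{}\label{V.2}
Let $I=P_C$ be the Iwahori subgroup. Call $\varphi\in L^2(Y)$ \emph{harmonic}
if it is $I$-invariant and $R(e_\sigma)\varphi=0$ for every face $\sigma$ of
codimension one. The harmonic functions form the kernel of $\Delta$ in degree
$r$.

\begin{lemma}
Harmonic functions are cuspidal.
\end{lemma}

\begin{proof}
Each simple reflection in the Iwahori--Hecke algebra acts on a harmonic
$\varphi$ by $-1$. Therefore
\begin{equation}\label{sign}
\sum_{g\in IwI/I}R(g)\varphi=\pm\varphi\qquad(w\in H_p).
\end{equation}
Let $h$ be a continuous function of compact support on the centralizer of
$H_p$ in $G(\A)/A$. As $\varphi$ is a limit of functions $R(h)\varphi$, it is
enough to show that these are cuspidal. If $\psi\in L^2(Y)$ is invariant under
an open subgroup $I'\subset I$, then $R(h)\psi=R(h*e_{I'})\psi$ is continuous.
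The function $h*e_{I'}$ has support in a fixed compact set and $L^2$-norm
$O([I:I']^{1/2})$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{point}
|R(h)\psi(x)|\le c\,[I:I']^{1/2}\|\psi\|,
\end{equation}
where $c$ depends only on $h$ and on a compact set containing $x$.

Let $N$ be the unipotent radical of a proper $\Q$-parabolic of $G$, and fix
$x\in G(\A)$. The function
\[
u(g)=\int_{N(\Q)\backslash N(\A)}R(h)\varphi(nxg)\,dn\qquad(g\in H_p)
\]
is right invariant under $I$ and left invariant under
$N'=x_p^{-1}N(\Q_p)x_p$. The group $N'$ is the unipotent radical of a proper
parabolic $P'$ of $H_p$. Choose an apartment containing $C$ whose torus lies
in $P'$, and a cocharacter $\lambda$ of this torus defining $P'$. Let
$a=\lambda(p)^{-j}$ with $j>0$. The Iwahori factorization of $I$ gives
$aIa^{-1}I\subset N'I$. So \eqref{sign} yields
\[
\pm u(a)=\sum_{g\in Ia^{-1}I/I}u(ag)=m_a\,u(1),\qquad
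m_a=[I:I\cap aIa^{-1}].
\]
On the other hand, \eqref{point} with $\psi=R(a)\varphi$ gives
$u(a)=O(m_a^{1/2})$. Since $m_a\to\infty$ as $j\to\infty$, we get $u(1)=0$.
\end{proof}

\subsection{}\label{V.3}
Recall the space $V$ of \ref{II.2}.

\begin{proposition}
The restrictions to $V$ of the operators $R(\phi_n^\flat)$ converge in norm,
with error $O(\rho^n)$ for some $\rho<1$. The limit takes values in
$L^2_\cusp$.
\end{proposition}

\begin{proof}
We first carry \eqref{gap} over to $V$. Give $[H_i]=H_i(\Q)\backslash H_i(\A)$
mass one. For $\varphi\in L^2(Y)$ and $x\in G(\A)$, put
$\varphi_x(h)=\varphi(hx)$ for $h\in[H_i]$. Uniqueness of the invariant
measure on $Y$ gives $\|\varphi\|^2=\int_Y\|\varphi_x\|^2dx$. The mean of
$\varphi_x$, as a function of $x$, is the projection of $\varphi$ on the
$H_i(\A)$-invariants. It therefore vanishes for $\varphi\in V$. For $g$ in a
simple factor $L$ of $H_i(\Q_p)$ we have
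$g\varphi_x=(R(x_p^{-1}gx_p)\varphi)_x$, and by (A) we may keep $x_p$ in a
compact set. Applying \eqref{gap} to $\varphi_x$ and integrating over $x$, we
obtain \eqref{gap} on $V$, with a larger $Q$. So no simple factor of $H_p$
acts trivially in an irreducible representation weakly contained in $V$.

Now consider $\Delta$ on $e(V\otimes W)$. We claim that it is invertible in
each degree less than $r$. A positive noninvertible element of a unital
$C^*$-algebra is annihilated by a pure state, and so has a kernel in some
irreducible representation. If the claim failed, $\Delta$ would thus have a
kernel in a degree less than $r$ on $e(\pi\otimes W)$, for an irreducible
$\pi$ weakly contained in $V$. A nonzero vector of that kernel is a cocycle
orthogonal to the coboundaries. This contradicts (C).

In degree $r$ we have $\Delta=DD^*$. Its nonzero spectrum is that of $D^*D$ in
degree $r-1$, which is contained in the spectrum of $\Delta$ in that degree.
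Hence the self-adjoint operator $M$ on $V\otimes W$ has spectrum in
$[0,\rho]\cup\{1\}$ for some $\rho<1$. Its powers converge with error
$O(\rho^n)$ to the projection on the harmonic functions in $V$, and these are
cuspidal by Lemma \ref{V.2}. Since $\phi_n^\flat=\str(M^nb\tau^{-1})$, the
proposition follows.
\end{proof}

\section{\bf A twisted trace formula}\label{VI}

\subsection{The geometric side}\label{VI.1}
For $t\ge0$, let $A^+_t$ be the compact set of $a\in A^+$ such that
$\log\alpha(a)\le t$ for all weights $\alpha$ of $A_0$ in $\fg$.

\begin{lemma}
For each compact $\Omega\subset\cG$ there is $\kappa>0$ with the following
property. Let $\gamma\in G^*(\Q)$ be elliptic over $\Q$, and let $a\in A^+$,
$x\in a\Omega_0$ and $n\ge0$. If $x^{-1}\gamma x\in\Omega^{n+1}$, then
$a\in A^+_{\kappa(n+1)}$.
\end{lemma}

\begin{proof}
Take a rational basis of $\fg$ consisting of weight vectors. Since
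$a^{-1}\gamma a\in\Omega_0\Omega^{n+1}\Omega_0^{-1}$, the matrix entries of
$\Ad(a^{-1}\gamma a)$ have adelic absolute value at most $\exp l$, where
$l=c(n+1)$ and $c>0$ depends only on $\Omega$. Suppose $\Ad\gamma$ has a
nonzero entry from weight $\alpha$ to weight $\alpha'$. By the product
formula, the corresponding entry of $\Ad(a^{-1}\gamma a)$ has absolute value
$\alpha(a)/\alpha'(a)$. So $\log\alpha'(a)\ge\log\alpha(a)-l$.

Suppose one of the numbers $\log\alpha(a)$ exceeds $l\dim\fg$. Then there is
one of them, $t>0$, such that none lies in $[t-l,t)$. The nonzero space
$\mathfrak u=\sum_{\log\alpha(a)\ge t}\fg_\alpha$ is therefore stable under
$\gamma$. It is also stable under $P_0$, so its normalizer in $G$ is a
$\Q$-parabolic normalized by $\gamma$. This parabolic is proper, because
$\fg$ has no nonzero ideal inside the nilradical of $\operatorname{Lie}P_0$.
That contradicts ellipticity, so we can take $\kappa=c\dim\fg$.
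\end{proof}

Consider the open set of elements of $G^*(\A)/A$ which are elliptic at
$\ell$. A rational element with a conjugate in this set is elliptic over
$\Q$. By (A) and the lemma with $n=0$, the formula
\[
J(f)=\int_Y\ \sum_{\gamma\in G^*(\Q)}f(x^{-1}\gamma x)\,dx
\]
defines a positive Radon measure on this open set. It is invariant under
conjugation by $G(\A)$.

\subsection{A bound for the trace norm}\label{VI.2}
For a compact $\Omega\subset\cG$, let $\chi_\Omega$ be the characteristic
function of its image in $Y$, acting on $L^2(Y)$ by multiplication. Volumes in
the next lemma are taken in $\cG$, not in $Y$.

\begin{lemma}
Let $f$ be a test function. There are $c>0$ and a compact set $\Omega_f$ such
that, for every compact $\Omega$, the operator $\chi_\Omega R(f)$ is of trace
class and
\[
\tr\chi_\Omega R(f)=\int_Y\chi_\Omega(x)k_f(x,x)\,dx,\qquad
\|\chi_\Omega R(f)\|_{\tr}\le c\vol(\Omega\,\Omega_f).
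\]
\end{lemma}

\begin{proof}
Choose a measurable $\Omega'\subset\Omega$ which maps bijectively onto the
image of $\Omega$. For a test function $u$, unfolding one factor of $|k_u|^2$
gives
\begin{align*}
\|\chi_\Omega R(u)\|_{HS}^2
&\le\int_{\Omega'}\int_{\cG}|u(x^{-1}y)|\,|k_u(x,y)|\,dy\,dx\\
&\le\|u\|_\infty\|u\|_1\vol(\Omega\supp u).
\end{align*}
For the second step, note that $y$ lies in $\Omega\supp u$ and that
$\int_Y|k_u(x,y)|\,dx\le\|u\|_1$. By \cite{DM}, $f$ is a finite sum of
convolutions $u*v$ of test functions. Now
\[
\chi_\Omega R(u*v)=\chi_\Omega R(u)\cdot\chi_{\Omega\supp u}R(v)
\]
is a product of two Hilbert--Schmidt operators. Both assertions follow.
\end{proof}

\subsection{The identity}\label{VI.3}
Let $f=f_\infty\phi_0f_\ell f'$ be a test function on $G^*(\A)/A$, where $f'$
is the factor away from $\infty$, $p$ and $\ell$.

\begin{theorem}
If $f_\ell$ is supported on elliptic elements and $R(f_\ell^\flat)$ maps
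$L^2(Y)$ into $V$, then
\[
\tr R_\cusp(f)=J(f).
\]
\end{theorem}

\begin{proof}
Put $f^{(n)}=f_\infty\phi_nf_\ell f'$. Both $J$ and $\tr R_\cusp$ are
invariant under conjugation, so Proposition \ref{V.1}(1) gives
\[
J(f^{(n)})=J(f),\qquad \tr R_\cusp(f^{(n)})=\tr R_\cusp(f).
\]
All the $f^{(n)}$ are left invariant under one compact open subgroup $K_f$ of
$G(\A_f)$. Hence $R(f^{(n)})=R(\eta)T_n$, where
\[
\eta=f_\infty^\flat\otimes e_{K_f},\qquad
T_n=R(\phi_n^\flat)R(f_\ell^\flat)R(f'^\flat)R(\tau).
\]
By Proposition \ref{V.3}, there is an operator $T$ with values in $L^2_\cusp$
such that $\|T_n-T\|=O(\rho^n)$. By (B), $R(\eta)T$ is of trace class and
\[
\tr R(\eta)T=\lim_n\tr R_\cusp(f^{(n)})=\tr R_\cusp(f).
\]

The support of $f^{(n)}$ lies in $\Omega^{n+1}$ for a fixed compact $\Omega$.
Take $\kappa$ from Lemma \ref{VI.1}, and let $\chi_n$ be the characteristic
function of the image of $A^+_{\kappa(n+1)}\Omega_0$ in $Y$. Then $\chi_n=1$
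wherever $k_{f^{(n)}}(x,x)\neq0$. The set $A^+_{\kappa(n+1)}$ is covered by
$O(n^s)$ translates of a fixed compact set, where $s=\dim A_0$. Lemma
\ref{VI.2} therefore gives $\|\chi_nR(\eta)\|_{\tr}=O(n^s)$, and
\[
J(f)=J(f^{(n)})=\tr\big(\chi_nR(\eta)T_n\big)
=\tr\big(\chi_nR(\eta)T\big)+O(n^s\rho^n).
\]
By (A), $\chi_n\to1$ strongly. So the right side tends to $\tr R(\eta)T$.
\end{proof}

\section{\bf The main theorem}\label{VII}

\subsection{}\label{VII.1}
We keep the assumption \eqref{R}.

\begin{theorem}
Let $F$ be a finite dimensional algebraic representation of $\Gt(\CC)$ which
is irreducible under $G(\CC)$. There is a $\tau$-stable cuspidal automorphic
representation $\pi$ of $G(\A)$ with
$H^*(\fg,K;\pi_\infty\otimes F^*)\ne0$. It has the infinitesimal character of
$F$.
\end{theorem}

\begin{proof}
The group $A$ acts on $F$ by a positive $\tau$-invariant character. Extend it
to a character $\nu$ of $\Gt(\A)$ trivial on ${}^0G(\A)$ and on $\tau$. (If
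$\fg^\tau$ has equal rank, then $\fa^\tau=0$ and $\nu=1$.) The representation
$E=F^*\otimes\nu_\infty$ is trivial on $A$. We take $f_\infty=f_E$, and we let
$f'$ be the characteristic function of a compact open neighborhood of
$\gamma_0$ away from $\infty,p,\ell$.

\medskip\noindent
\emph{The function at $\ell$.} Let $\cU\subset G^*(\Q_\ell)$ be a compact open
neighborhood of $\gamma_0$ consisting of elliptic elements. Identify
$G^*(\A)/A$ with ${}^0G(\A)\tau$. The map $\inv$ sends the support of
$f_E\phi_0\one_{\cU}f'$ to a compact subset of an adelic affine space. This
subset has finitely many rational points. Let $\Sigma$ consist of these points
and $\inv\gamma_0$.

For $(g_1,\dots,g_m)\in H$ and $B\subset\{1,\dots,m\}$, write
$g_B=\prod_{i\in B}g_i$. If $B\neq\emptyset$, the condition
$\inv(g_B\gamma_0)\in\Sigma$ defines a proper closed subvariety of the
connected group $H$, by Lemma \ref{III.1}(2). So we can choose
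$g_i\in H_i(\Q_\ell)$ near $1$ such that $g_B\gamma_0\in\cU$ and
$\inv(g_B\gamma_0)\notin\Sigma$ for all $B\ne\emptyset$. Next choose a compact
open neighborhood $\cU_0$ of $\gamma_0$ so small that $g_B\cU_0\subset\cU$ for
all $B$, and
\[
\inv(\cU_0)\cap\Sigma=\{\inv\gamma_0\},\qquad
\inv(g_B\cU_0)\cap\Sigma=\emptyset\quad(B\neq\emptyset).
\]
Put
\[
f_\ell=\sum_B(-1)^{|B|}\one_{g_B\cU_0},\qquad f=f_E\phi_0f_\ell f',\qquad
h=f_E\phi_0\one_{\cU_0}f'.
\]
The operator $R(f_\ell^\flat)=\prod_i(1-R(g_i))\,R(\one_{\cU_0}^\flat)$ maps
into $V$, so Theorem \ref{VI.3} applies. The terms with $B\neq\emptyset$
vanish on all conjugates of rational elements. Hence
\[
\tr R_\cusp(f)=J(h)=J_0(h),
\]
where $J_0$ is the part of $J$ coming from the $\gamma$ with
$\inv\gamma=\inv\gamma_0$. It is again a positive measure invariant under
conjugation.

\medskip\noindent
\emph{The geometric side is not zero.} Let $\Lambda=G_\infty\times H_p$, and
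write $u^\natural(g)=\int_\Lambda u(y^{-1}gy)\,dy$. Every $\gamma$ occurring
in $J_0$ is elliptic over $\R$ and $\Q_p$, by Lemma \ref{III.1}(1). For
$g=x^{-1}\gamma x$, Propositions \ref{IV.1}(2) and \ref{V.1}(2) show that
$|h|^\natural(g)$ is finite and that
\begin{equation}\label{average}
h^\natural(g)=\tr E(\gamma)\,\one_{\cN}(g_p)\,\one_{\cU_0}(g_\ell)\,f'(g).
\end{equation}
In particular $h^\natural(g)=\tr E(\gamma)$ whenever $h(g)\ne0$. Put
$w=|h|/|h|^\natural$ where $h\neq0$, and $w=0$ elsewhere. Then $w^\natural=1$
wherever $h\neq0$. Fubini's theorem and the invariance of $J_0$ give
\[
J_0(h)=J_0(h\,w^\natural)=J_0(h^\natural w)
=\int_Y\ \sum_{\inv\gamma=\inv\gamma_0}\tr E(\gamma)\,w(x^{-1}\gamma x)\,dx .
\]
Since $\tr F^*$ is an invariant polynomial on $G^*$, each $\tr E(\gamma)$ in
this sum is a positive multiple of $\tr F^*(\gamma_0)\ne0$. By
\eqref{average}, $h^\natural(\gamma_0)\neq0$. So $h(x^{-1}\gamma_0x)\ne0$, and
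hence $w(x^{-1}\gamma_0x)>0$, for $x$ in a nonempty open set. Therefore
$\tr R_\cusp(f)\neq0$.

\medskip\noindent
\emph{The spectral side.} The operator $R(\tau)$ permutes the
$G(\A)$-isotypic components of $L^2_\cusp$, and only those it preserves
contribute to the trace. So $R(f)$ has nonzero trace on the component of some
$\tau$-stable $\pi'$. Extend $\pi'_\infty$ to $\Gt(\R)/A$, which is possible
because $\langle\tau\rangle$ is cyclic. By Schur's lemma, $R(f)$ acts on this
component as the tensor product of $\pi'_\infty(f_E)$ with an operator of
finite rank. Thus $\tr\pi'_\infty(f_E)\ne0$, and
$H^*(\fg/\fa,K;\pi'_\infty\otimes E)\neq0$ by Proposition \ref{IV.1}(1).

The representation $\pi=\pi'\otimes\nu$ is cuspidal and $\tau$-stable, and
\[
H^*(\fg,K;\pi_\infty\otimes F^*)=
H^*(\fg/\fa,K;\pi'_\infty\otimes E)\otimes\textstyle\bigwedge\fa^*\neq0 .
\]
By Wigner's lemma \cite[I.4]{BW}, $\pi_\infty$ has the infinitesimal character
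of $F$.
\end{proof}

\subsection{An example}\label{VII.2}
Let $k$ be totally real, $G=\Res_{k/\Q}GL(n)$ and $\tau(g)={}^tg^{-1}$. Then
$\fg^\tau=\fk$, so \eqref{R} holds. Every self-dual irreducible algebraic $F$
is therefore the coefficient system of a self-dual cohomological cuspidal
representation. For even $n$ this representation is also stable under the
symplectic involution, which differs from $\tau$ by an inner automorphism.

\subsection{Coefficients which are not algebraic}\label{VII.3}
One may twist both $\pi$ and $F$ by any $\tau$-invariant automorphic
character. However, the theorem fails for general continuous $F$.

Let $k=\Q(\sqrt5)\subset k'=\Q(e^{2\pi i/5})$, let $G=\Res_{k'/\Q}GL(3)$, and
let $\tau(g)={}^t\bar g^{-1}$. Then $G(\R)=GL(3,\CC)^2$ and $\fg^\tau=\fk$.
The character $F(g_1,g_2)=\det g_1/|\det g_1|$ extends to $\Gt(\R)$ with
$F(\tau)=1$. Suppose a $\tau$-stable automorphic representation had the
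infinitesimal character of $F$, and let $\omega$ be its central character. At
the two infinite places, $\omega_1(-1)=-1$ and $\omega_2(-1)=1$. But
$\tau$-stability makes $\omega$ trivial on norms from $k'$ to $k$. Its
restriction to the ideles of $k$ is then trivial or the quadratic character of
$k'/k$. In both cases $\omega_1(-1)=\omega_2(-1)$, a contradiction.

\subsection{Remarks}\label{VII.4}
The plan of using Lefschetz functions at infinity and at a finite prime is
that of \cite{BLS} and \cite{BS}. The function $\phi_0$ and the computation in
Proposition \ref{V.1}(2) are twisted forms of Kottwitz's \cite{Ko}, as in
\cite{BLS}, \cite{BS} and \cite{CC}. Real Lefschetz functions were constructed
by Labesse \cite{La}. Our construction uses the Mathai--Quillen form, which
Frumosu and Rosenberg \cite{FR} applied to Lefschetz numbers of compact
manifolds.

Imposing elliptic support at one place is the device of Deligne and Kazhdan
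(see \cite{Ge}), and shrinking that support around a regular element is the
usual way to apply their formula. They also require a supercuspidal
coefficient at a second place, which Theorem \ref{VI.3} does not. The
Laplacian of a building goes back to Garland \cite{Ga}, and Proposition
\ref{V.1}(1) is a discrete version of the argument of McKean and Singer
\cite{MS}. Lemma \ref{V.2} is an instance of Wallach's principle \cite{Wa}
that tempered square integrable automorphic forms are cuspidal. The step for
which we know no precedent is the proof of Theorem \ref{VI.3}, which plays the
spectral gap against the polynomial bound of Lemmas \ref{VI.1} and \ref{VI.2}.

\end{document}
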